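\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\partial}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newtheorem{de}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Hydrodynamic Limit for the Velocity-Flip Model\\ by Characteristic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the diffusive hydrodynamic limit for the unpinned harmonic chain with random flips of velocities. By duality, the characteristic function of the chain is computed from a trajectory of the same chain with bounded total energy, and one exponential martingale shows that it is asymptotically Gaussian. This gives Simon's theorem without its hypothesis on the energy moments.
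\end{abstract}

\section*{Introduction}

We consider a periodic chain of $N$ harmonic oscillators whose velocities change sign at independent Poisson times. Deformation and energy are conserved, and in the diffusive scale their profiles should obey
\begin{equation}\label{hydro}
\d_t \br=\frac1\gamma\,\d_q^2\br\ ,\qquad \d_t\be=\frac1{2\gamma}\,\d_q^2\Big(\be+\frac{\br^2}2\Big)\ ,
\end{equation}
where $\gamma>0$ is the intensity of the noise. The main theorem of Simon \cite{Si} is a law of large numbers, at each fixed time and for all local functions growing at most like the energy, with a limit governed by \eqref{hydro}. Our purpose is to give an elementary proof of it.

The proof in \cite{Si} follows the relative entropy method of Yau \cite{Yau}, with the second order correction of Funaki, Uchiyama and Yau \cite{FUY}. It requires a cut-off of large energies, a one-block estimate, the classification of the stationary states of the infinite chain \cite{FFL}, and a large deviation argument. It also assumes bounds on all the moments of the energy. We use none of these. The argument rests on three observations.
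\begin{itemize}
\item First, the configuration at time $t$ is the image of the initial one by a random orthogonal matrix. After transposition, the characteristic function at a point $\xi$ becomes an expectation for the chain started from $\xi$. The total energy of this \emph{dual} chain is of order $1$ instead of $N$, so there are no large energies to control.
\item Next, the expected Gaussian characteristic function, slightly corrected, is almost a martingale for the dual chain. The error consists of two quadratic terms and one quartic term.
\item Finally, these three terms vanish because a polynomial which is odd in some velocity has a small time average. This follows from a Euclidean norm identity for the moments.
\end{itemize}
General initial states are then handled by a coupling, based on Talagrand's Gaussian transport inequality \cite{Tal}. Apart from textbook facts, this is the only result that we quote.

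Komorowski, Olla and Simon \cite{KOS18} derived \eqref{hydro} by means of Wigner distributions, for a broad class of initial states, but only for the expected profiles. They also point out that the moment bounds claimed in \cite{Si} remained conjectural. Recently they obtained a law of large numbers for the time-integrated energy profile of the \emph{pinned} chain \cite{KOS26}, leaving the unpinned case as an expected extension. Earlier, Bernardin \cite{Ber} had treated a different noise, at one particular intensity. We know of no other proof of the full statement of \cite{Si}.

Several ingredients are borrowed. The fluctuation-dissipation equations \eqref{fd} are those of \cite{Si}, and our correction is the analogue of the one used there. Conditioning on the flips, which preserves Gaussian laws, appears in \cite{BKLL} and \cite{Si}. Playing flip invariance against the Liouville operator is the idea of \cite{FFL}, and quadratic dissipation estimates for moments are used in \cite{KOS18,KOS26}. Proofs of local equilibrium by duality go back to Kipnis, Marchioro and Presutti \cite{KMP} (see also \cite{GKRV}), and the Fourier treatment of energy preserving collisions is classical for Maxwell molecules \cite{Bob}. What appears to be new is to carry out the hydrodynamic computation on the characteristic function, along the dual chain.

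\section{The Model and the Main Results}

\subsection{Velocity-flip Model}

Let $\T_N=\Z/N\Z$ and $\T=\R/\Z$. A configuration is a vector $\omega=(r_x,p_x)_{x\in\T_N}\in\R^{2N}$, and $e_x=(r_x^2+p_x^2)/2$ is the energy at $x$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\tau_x$ for the shift. Let $\Sigma_x$ be the reflection which changes the sign of $p_x$. Set $\L=\A+\gamma\S$, where
\begin{equation}
\A f=\sum_x\big[(p_{x+1}-p_x)\,\d_{r_x}f+(r_x-r_{x-1})\,\d_{p_x}f\big]\ ,\qquad
\S f=\frac12\sum_x\big[f\circ\Sigma_x-f\big]\ .
\end{equation}
The process $(\omega_t)_{t\geqslant0}$ has generator $N^2\L$, and $\mu_t^N$ is the law of $\omega_t$.

The operator $\A$ generates the flow of a linear equation $\dot\omega=A\omega$, with $A$ antisymmetric. Put at each site a Poisson clock of rate $\gamma N^2/2$. If the clocks ring during $[0,t]$ at the successive sites $x_1,\dots,x_n$, cutting $[0,t]$ into intervals of lengths $s_0,\dots,s_n$, then
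\begin{equation}\label{O}
\omega_t=O_t\,\omega_0\ ,\qquad O_t=e^{s_nN^2A}\,\Sigma_{x_n}\cdots\, e^{s_1N^2A}\,\Sigma_{x_1}\,e^{s_0N^2A}\ .
\end{equation}
The matrix $O_t$ is orthogonal and independent of $\omega_0$.

For $\br\in\R$ and $\theta>0$, the Gibbs state $\nu_{\br,\theta}$ is the law under which all coordinates are independent Gaussian variables of variance $\theta$, with mean $\br$ for the $r_x$ and mean $0$ for the $p_x$. Its mean energy is $\be=\theta+\br^2/2$. In the notation of \cite{Si}, this is $\mu_{\beta,\lambda}$ with $\beta=1/\theta$ and $\lambda=-\br/\theta$.

\subsection{Hydrodynamic Equations}

Let $\br_0$ and $\be_0$ be continuous functions on $\T$ such that $\theta_0:=\be_0-\br_0^2/2>0$. In terms of the temperature $\theta=\be-\br^2/2$, the system \eqref{hydro} reads
\begin{equation}\label{temp}
\d_t\br=\frac1\gamma\,\d_q^2\br\ ,\qquad \d_t\theta=\frac1{2\gamma}\,\d_q^2\theta+\frac1\gamma\,(\d_q\br)^2\ .
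\end{equation}
With $P_t=e^{t\d_q^2}$, its solution is
\[
\br_t=P_{t/\gamma}\br_0\ ,\qquad \theta_t=P_{t/2\gamma}\theta_0+\frac1\gamma\int_0^tP_{(t-s)/2\gamma}\big[(\d_q\br_s)^2\big]\,ds\ .
\]
In particular $\theta_t\geqslant\min\theta_0$, and smooth data give a solution which is smooth up to $t=0$. The identity $\frac2\gamma\int_0^t\|\d_q\br_s\|_{L^2}^2\,ds=\|\br_0\|_{L^2}^2-\|\br_t\|_{L^2}^2$ shows that $\int_\T\be_t=\int_\T\be_0$. Applied to the sum and to the difference of two solutions, it also shows that
\begin{equation}\label{stab}
(\br_0,\theta_0)\mapsto(\br_t,\theta_t)\quad\text{is continuous in }L^2(\T)\times L^1(\T)\ .
\end{equation}

The \emph{Gibbs local equilibrium} $\nu_t^N$ is the product measure on $\R^{2N}$ which has at site $x$ the parameters $\br_t(x/N)$ and $\theta_t(x/N)$. We denote the relative entropy by $H(\cdot|\cdot)$.

\begin{theo}\label{theo:hydro}
Assume that $H(\mu_0^N|\nu_0^N)=o(N)$. Let $G$ be continuous on $\T$, and let $\varphi$ be a measurable local function such that $|\varphi|\leqslant C(1+\sum_{i\in\Lambda}e_i)$ for some finite $\Lambda\subset\Z$. Then, for every $t\geqslant0$,
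\begin{equation}\label{lln}
\mu_t^N\bigg[\,\Big|\frac1N\sum_{x\in\T_N}G\Big(\frac xN\Big)\tau_x\varphi-\int_\T G(q)\,\nu_{\br_t(q),\theta_t(q)}[\varphi]\,dq\Big|\,\bigg]\xrightarrow[N\to\infty]{}0\ .
\end{equation}
\end{theo}

\textbf{Remark.} This is Theorem 1.1 of \cite{Si}, where the growth condition is to be read with an absolute value, so that the limit is defined. That theorem has the additional hypothesis
\begin{equation}\label{mom}
\mu_t^N\Big[\sum_xe_x^k\Big]\leqslant(Ck)^k\,N\qquad\text{for all }k\geqslant1\ ,
\end{equation}
with $C$ independent of $N$ and $t$.

\medskip
Although we do not need \eqref{mom}, the same duality proves it for Gibbs local equilibria with a $\mathcal C^1$ deformation profile.

\begin{theo}\label{theo:moments}
If $\mu_0^N=\nu_0^N$ and $\br_0$ is of class $\mathcal C^1$, then $\mu_t^N[e_x^k]\leqslant(Ck)^k$ for all $N,t,x$ and $k\geqslant1$. The constant depends only on $\gamma$ and on upper bounds for $\|\br_0\|_{\mathcal C^1}$ and $\|\theta_0\|_\infty$. Hence \eqref{mom} also holds for convex combinations of such states with common bounds.
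\end{theo}

Theorem \ref{theo:hydro} is proved in Section \ref{sec:char}, with one Taylor expansion postponed to Appendix \ref{app}. Section \ref{sec:bounds} proves Theorem \ref{theo:moments} and is not used elsewhere. Throughout, $C$ denotes constants which do not depend on $N$.

\section{Evolution of the Characteristic Function}\label{sec:char}

\subsection{Introduction to the Method}

Write $\hat\mu(\xi)=\int e^{i\langle\xi,\omega\rangle}d\mu(\omega)$. We regard $\xi\in\R^{2N}$ as a configuration, and we also call its coordinates $(r_x,p_x)$. Thus
\begin{equation}\label{gauss}
\hat\nu_t^N(\xi)=\exp\sum_x\Big[i\,\br_t\Big(\frac xN\Big)r_x-\theta_t\Big(\frac xN\Big)e_x\Big]\ .
\end{equation}
The heart of the proof is the following statement.

\begin{prop}\label{prop}
Assume that $\br_0,\theta_0$ are smooth and that $\mu_0^N=\nu_0^N$. For all $t,K>0$,
\[
\sup_{\|\xi\|_1\leqslant K}\big|\hat\mu_t^N(\xi)-\hat\nu_t^N(\xi)\big|\xrightarrow[N\to\infty]{}0\ .
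\]
\end{prop}

Let $\Sigma=\prod_x\Sigma_x$. It commutes with each $\Sigma_x$, and $\Sigma A\Sigma=-A=A^*$. Transposing \eqref{O} and reversing the clocks on $[0,t]$, we see that $O_t^*$ has the law of $\Sigma O_t\Sigma$. Since $\nu_0^N$ is invariant under $\Sigma$, we get the duality relation
\begin{equation}\label{dual}
\hat\mu_t^N(\Sigma\xi)=\E\big[\hat\nu_0^N(O_t^*\Sigma\xi)\big]=\E_\xi\big[\hat\nu_0^N(\xi_t)\big]\ .
\end{equation}
Here, under $\E_\xi$, $\xi_s=O_s\xi$ is the chain started from $\xi$. As $\hat\nu_t^N(\Sigma\xi)=\hat\nu_t^N(\xi)$, we have to compare the right-hand side of \eqref{dual} with $\hat\nu_t^N(\xi)$. Note that $|\xi_s|=|\xi|\leqslant K$ at all times.

For a smooth function $\Phi_s(\xi)$, put $\delta_x=\Phi_s\circ\Sigma_x-\Phi_s$ and
\begin{equation}\label{R}
R_s:=e^{-\Phi_s}(\d_s+N^2\L)e^{\Phi_s}=(\d_s+N^2\L)\Phi_s+\frac{\gamma N^2}2\sum_x\big(e^{\delta_x}-1-\delta_x\big)\ .
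\end{equation}
The usual exponential martingale gives
\begin{equation}\label{mart}
\E_\xi\Big[\exp\Big(\Phi_t(\xi_t)-\int_0^tR_s(\xi_s)\,ds\Big)\Big]=e^{\Phi_0(\xi)}\ .
\end{equation}
No integrability question arises, because the process stays on a sphere.

We take for $\Phi_s$ the exponent of \eqref{gauss} at time $t-s$, with a correction:
\begin{equation}\label{Phi}
\Phi_s=\sum_x\Big[i\,\br_{t-s}\Big(\frac xN\Big)\Big(r_x+\frac{p_{x+1}-p_x}\gamma\Big)-\theta_{t-s}\Big(\frac xN\Big)\Big(e_x+\frac{h_x-h_{x-1}}{2\gamma}\Big)\Big]\ ,
\end{equation}
where $h_x=r_x(p_x+p_{x+1})-\gamma r_x^2/2$. The next lemma is a direct computation, done in Appendix \ref{app}.

\begin{lem}\label{lem:taylor}
Let $D=\sum_xp_x^2(r_x^2+r_{x-1}^2)$. Uniformly in $s\in[0,t]$ and $|\xi|\leqslant K$, we have $e^{\Phi_s}=\hat\nu_{t-s}^N+O(N^{-1/2})$ and
\[
R_s=\sum_x\Big[\frac12\,\d_t\theta\Big(t-s,\frac xN\Big)(r_x^2-p_x^2)-\frac1{2\gamma}\,\d_q^2\theta\Big(t-s,\frac xN\Big)\,r_xr_{x-1}\Big]+O\big(\sqrt D+N^{-1/2}\big)\ .
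\]
\end{lem}

It remains to show that the time integral of $R_s(\xi_s)$ is small.

\subsection{Negligible Polynomials}

In this subsection and the next one, $t$ and $K$ are fixed, and $\phi$ denotes a local polynomial, homogeneous of degree $n\geqslant2$. By H\"older's inequality, $\sum_x|\tau_x\phi|\leqslant C$ on the ball $\{|\xi|\leqslant K\}$. For $G\in\mathcal C^1([0,t]\times\T)$, we set
\[
I_G(\phi)=\int_0^t\sum_xG\Big(s,\frac xN\Big)\,\tau_x\phi(\xi_s)\,ds\ .
\]

\begin{de}
We say that $\phi$ is \emph{negligible} if $\sup_{|\xi|\leqslant K}\E_\xi|I_G(\phi)|\to0$ as $N\to\infty$, for every such $G$. We write $\phi\sim\psi$ if $\phi-\psi$ is negligible.
\end{de}

\begin{lem}\label{lem:negl}
\emph{(a)} If $\phi$ is odd in some velocity $p_y$, then $\phi\sim0$. \emph{(b)} For every $\phi$, $\A\phi\sim0$.
\end{lem}

\begin{proof}
Let $W_s=\sum_xG(s,x/N)\tau_x\phi$, which is bounded by $C$ on the ball. Expanding the square and using the Markov property at the earlier of the two times, we get, for $|\xi|\leqslant K$,
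\begin{equation}\label{markov}
\E_\xi\big[I_G(\phi)^2\big]\leqslant2Ct\sup_{u\leqslant t,\ |\xi'|\leqslant K}\Big|\E_{\xi'}\int_0^{t-u}W_{u+s}(\xi_s)\,ds\Big|\ .
\end{equation}
So it is enough to estimate first moments, uniformly on the ball.

(a) We may assume that $\phi$ is a monomial. Consider the tensor $M_s=\E_\xi[\xi_s^{\otimes n}]$, whose entries $M_s(J)$ are indexed by the $n$-tuples $J$ of coordinates. Let $\kappa(J)$ be the number of velocities which occur an odd number of times in $J$. The operator $\S$ multiplies the monomial of index $J$ by $-\kappa(J)$. Hence
\[
\d_sM_s=N^2(A_n-\gamma\kappa)M_s\ ,
\]
where $A_n$, the sum of the actions of $A$ on the $n$ factors, is antisymmetric. Take the scalar product with $M_s$ and integrate in time:
\[
2\gamma N^2\int_0^t\sum_J\kappa(J)M_s(J)^2\,ds\leqslant\sum_JM_0(J)^2\leqslant K^{2n}\ .
\]
For large $N$, the $N$ translates of $\phi$ correspond to distinct tuples with $\kappa\geqslant1$. By the Cauchy-Schwarz inequality,
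\[
\int_0^t\sum_x\big|\E_\xi[\tau_x\phi(\xi_s)]\big|\,ds\leqslant\sqrt{tN}\ \frac{K^n}{\sqrt{2\gamma}\,N}\ .
\]
Thus the right-hand side of \eqref{markov} tends to $0$.

(b) Since $W_s$ and $\d_sW_s$ are bounded, Dynkin's formula gives $N^2\,\E_{\xi'}\int_0^{t-u}(\L W_{u+s})(\xi_s)\,ds=O(1)$. By \eqref{markov} applied to $\L\phi$, we obtain $\L\phi\sim0$. Moreover $\S\phi\sim0$ by (a), because $\phi\circ\Sigma_y-\phi$ is odd in $p_y$.
\end{proof}

\subsection{Equipartition and Spreading of the Energy}

\begin{lem}\label{lem:three}
Uniformly in $\|\xi\|_1\leqslant K$, the three quantities
\[
\E_\xi\big|I_G(r_0^2-p_0^2)\big|\ ,\qquad\E_\xi\big|I_G(r_0r_{-1})\big|\ ,\qquad\E_\xi\int_0^tD(\xi_s)\,ds
\]
tend to $0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Fix an integer $\ell\geqslant1$. We apply Lemma \ref{lem:negl} to
\[
\A(p_yr_0)=(r_y-r_{y-1})r_0+p_y(p_1-p_0)\ .
\]
For $y=0$ this gives $r_0^2-p_0^2\sim r_0r_{-1}$, and for $y\leqslant-1$ it gives $r_0r_y\sim r_0r_{y-1}$. Therefore
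\[
r_0^2-p_0^2\ \sim\ r_0r_{-1}\ \sim\ r_0\,\bar r_0\ ,\qquad\text{where }\ \bar r_x=\frac1\ell\sum_{y=1}^\ell r_{x-y}\ .
\]
For $N>\ell$, write $\bar r_x(\xi)=\langle\zeta,\tau_x\xi\rangle$ with $|\zeta|^2=1/\ell$. The matrices $\tau_xO_s$ and $O_s\tau_x$ have the same law. By Young's convolution inequality,
\[
\E_\xi\sum_x\bar r_x(\xi_s)^2=\E\sum_x\langle O_s^*\zeta,\tau_x\xi\rangle^2\leqslant\|\xi\|_1^2\,|\zeta|^2\leqslant\frac{K^2}\ell\ .
\]
Hence $\E_\xi|I_G(r_0\bar r_0)|\leqslant t\|G\|_\infty K^2/\sqrt\ell$. Letting $N\to\infty$ and then $\ell\to\infty$, we get the first two limits.

For the third one, we use
\[
\A\big(p_0^2\,p_y(r_y+r_{y-1})\big)=p_0^2(r_y^2-r_{y-1}^2)+p_y\big[2p_0(r_0-r_{-1})(r_y+r_{y-1})+p_0^2(p_{y+1}-p_{y-1})\big]\ .
\]
If $y\neq0$, the square bracket does not involve $p_y$, so that $p_0^2r_y^2\sim p_0^2r_{y-1}^2$. Consequently
\[
p_0^2(r_0^2+r_{-1}^2)\ \sim\ \frac1\ell\,p_0^2\sum_{y=-\ell}^{\ell-1}r_y^2\ .
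\]
The sum of the translates of the left-hand side is $D$. For the right-hand side, this sum is at most $K^4/\ell$ when $N\geqslant2\ell$. We take $G=1$, let $N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem:taylor}, $R_s$ and $e^{\Phi_s}$ are bounded on the ball, uniformly in $N$. So \eqref{mart} gives
\[
\big|\E_\xi\big[e^{\Phi_t(\xi_t)}\big]-e^{\Phi_0(\xi)}\big|\leqslant C\,\E_\xi\Big|\int_0^tR_s(\xi_s)\,ds\Big|\ .
\]
The right-hand side tends to $0$ uniformly in $\|\xi\|_1\leqslant K$, by Lemmas \ref{lem:taylor} and \ref{lem:three} and the Cauchy-Schwarz inequality for $\sqrt D$. Up to $O(N^{-1/2})$, the left-hand side is $|\E_\xi[\hat\nu_0^N(\xi_t)]-\hat\nu_t^N(\xi)|$. We conclude by \eqref{dual}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:hydro}}

Denote by $Z_N(\varphi)$ the empirical average in \eqref{lln}, and by $z(\varphi)$ the integral. Enlarging $\Lambda$, we may suppose that it is an interval of $k$ sites and that $\varphi$ depends only on these sites. A \emph{character} is a function $e^{i\langle\xi,\cdot\rangle}$ with $\xi$ supported in $\Lambda$.

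\medskip\noindent\textbf{Step 1: characters, smooth Gibbs initial state.}
Let $\varphi=e^{i\langle\xi,\cdot\rangle}$ be a character, and suppose that Proposition \ref{prop} applies. The function $|Z_N(\varphi)-z(\varphi)|^2$ is a linear combination of functions $e^{i\langle\xi',\cdot\rangle}$ with $\|\xi'\|_1\leqslant2\|\xi\|_1$, and the sum of the moduli of the coefficients is bounded in $N$. Its expectations under $\mu_t^N$ and $\nu_t^N$ therefore differ by $o(1)$. Under the product measure $\nu_t^N$, the variable $Z_N(\varphi)$ has variance $O(1/N)$ and its mean tends to $z(\varphi)$. This proves \eqref{lln}.

\medskip\noindent\textbf{Step 2: characters, general initial state.}
Talagrand's inequality \cite{Tal} states that, if $\mathcal N$ is the standard Gaussian law on $\R^d$ and $\mu$ is a probability measure on $\R^d$, then there is a coupling of $g'$ with law $\mu$ and $g$ with law $\mathcal N$ such that $\E|g'-g|^2\leqslant2H(\mu|\mathcal N)$.

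Let $U$ be the affine bijection which multiplies both coordinates at $x$ by $\sqrt{\theta_0(x/N)}$ and then adds $\br_0(x/N)$ to $r_x$. It maps $\mathcal N$ to $\nu_0^N$, and its Lipschitz constant is bounded in $N$. So we can realize $\omega_0$, with law $\mu_0^N$, in such a way that $\E|\omega_0-U(g)|^2=o(N)$. In particular,
\begin{equation}\label{energy}
\frac1N\,\mu_0^N\Big[\sum_xe_x\Big]\xrightarrow[N\to\infty]{}\int_\T\be_0\ .
\end{equation}
Choose smooth profiles $\br_0^\varepsilon$ and $\theta_0^\varepsilon>0$ such that $|\br_0^\varepsilon-\br_0|\leqslant\varepsilon$ and $|\sqrt{\theta_0^\varepsilon}-\sqrt{\theta_0}|\leqslant\varepsilon$. Let $U^\varepsilon$ and $z^\varepsilon$ be the corresponding objects. We start a second chain from $\omega_0^\varepsilon=U^\varepsilon(g)$, with the same clocks. Since $O_t$ is an isometry,
\[
\E|\omega_t-\omega_t^\varepsilon|^2=\E|\omega_0-\omega_0^\varepsilon|^2\leqslant6\varepsilon^2N+o(N)\ .
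\]
For a character $\varphi$, the function $Z_N(\varphi)$ is $CN^{-1/2}$-Lipschitz. Step 1 applied to $\omega_t^\varepsilon$ then yields
\[
\limsup_{N\to\infty}\mu_t^N\big[|Z_N(\varphi)-z(\varphi)|\big]\leqslant C\varepsilon+|z^\varepsilon(\varphi)-z(\varphi)|\ .
\]
The right-hand side tends to $0$ with $\varepsilon$ by \eqref{stab}, because $\nu_{\br,\theta}[\varphi]$ is a Lipschitz function of $(\br,\theta)$. Thus \eqref{lln} holds for characters, and for their linear combinations.

\medskip\noindent\textbf{Step 3: general local functions.}
Let $\bar\mu^N$ be the average over $x\in\T_N$ of the laws of $\tau_x\omega_t$ restricted to $\Lambda$. Let $\bar\mu$ be the marginal on $\Lambda$ of $\int_\T\nu_{\br_t(q),\theta_t(q)}\,dq$, and put $\mathcal E=1+\sum_{i\in\Lambda}e_i$. We claim that
\begin{equation}\label{setwise}
\bar\mu^N[\psi]\longrightarrow\bar\mu[\psi]\qquad\text{for every measurable }\psi\text{ such that }|\psi|\leqslant C\mathcal E\ .
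\end{equation}
By Step 2 with $G=1$, this is true for characters.

Let $\mathcal N$ still denote the standard Gaussian law, in any dimension. It is invariant under $O_t$, and $\log(d\nu_0^N/d\mathcal N)\leqslant C(N+|\omega|^2)$. Hence, by \eqref{energy},
\[
H(\mu_t^N|\mathcal N)\leqslant H(\mu_0^N|\mathcal N)\leqslant H(\mu_0^N|\nu_0^N)+CN\leqslant C'N\ .
\]
Apply the superadditivity of the entropy with respect to a product measure to $\lfloor N/k\rfloor$ disjoint translates of $\Lambda$, and average over all the shifts of this family. By convexity, $\lfloor N/k\rfloor H(\bar\mu^N|\mathcal N)\leqslant C'N$. The densities $d\bar\mu^N/d\mathcal N$ are thus uniformly integrable, so they form a weakly relatively compact sequence in $L^1(\mathcal N)$. Testing against characters, we see that every limit point is the density of $\bar\mu$. This proves \eqref{setwise} for bounded $\psi$.

By truncation, $\liminf\bar\mu^N[\psi]\geqslant\bar\mu[\psi]$ for every $\psi\geqslant0$. On the other hand, \eqref{energy} and the conservation of energy give $\bar\mu^N[\mathcal E]\to1+k\int_\T\be_0=\bar\mu[\mathcal E]$. Applying the inequality to $C\mathcal E+\psi$ and to $C\mathcal E-\psi$, we obtain \eqref{setwise}.

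Finally, let $Q$ be a linear combination of characters. By Step 2, and by \eqref{setwise} with $\psi=|\varphi-Q|$,
\[
\limsup_{N\to\infty}\mu_t^N\big[|Z_N(\varphi)-z(\varphi)|\big]\leqslant2\|G\|_\infty\,\bar\mu\big[|\varphi-Q|\big]\ .
\]
Such functions $Q$ are dense in $L^1(\bar\mu)$: if a bounded $f$ is orthogonal to all of them, the measure $f\bar\mu$ has zero Fourier transform. Theorem \ref{theo:hydro} is proved. \qed

\section{Proof of Theorem \ref{theo:moments}: Moments Bounds}\label{sec:bounds}

Let $\xi$ be a vector of the canonical basis of $\R^{2N}$, and let $m_0$ be the mean of $\nu_0^N$. For real $a$, the argument which gave \eqref{dual} shows that
\begin{equation}\label{laplace}
\mu_t^N\big[e^{a\langle\Sigma\xi,\omega\rangle}\big]\leqslant e^{a^2\|\theta_0\|_\infty/2}\ \E_\xi\big[e^{a\langle m_0,\xi_t\rangle}\big]\ .
\end{equation}
Let $\Pi$ be the projection on the velocities, and define $m_s=e^{-sN^2(A+\gamma\Pi)}m_0$. We write $u_x(s)$ and $v_x(s)$ for its deformation and velocity coordinates. The discrete gradient $\nabla$ commutes with $A$ and $\Pi$, so
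\[
|m_s|^2+2\gamma N^2\int_0^s|v|^2=|m_0|^2\leqslant CN\ ,\qquad|\nabla m_s|^2+2\gamma N^2\int_0^s|\nabla v|^2=|\nabla m_0|^2\leqslant\frac CN\ .
\]
Every $f:\T_N\to\R$ satisfies $\|f\|_\infty^2\leqslant N^{-1}|f|^2+2|f||\nabla f|\leqslant2N^{-1}|f|^2+N|\nabla f|^2$. Moreover, $\d_sv_x=-N^2(u_x-u_{x-1}+\gamma v_x)$ and $v(0)=0$, whence $|v(s)|\leqslant\gamma^{-1}|\nabla m_0|$. Altogether,
\begin{equation}\label{mean}
\|m_s\|_\infty\leqslant C\ ,\qquad N^2\int_0^\infty\|v(s)\|_\infty^2\,ds\leqslant C\ ,\qquad\|v(s)\|_\infty\leqslant CN^{-1/2}\ .
\end{equation}
We now use \eqref{mart} with $\Phi_s(\xi)=a\langle m_{t-s},\xi\rangle$. Here $(\d_s+N^2\L)\Phi_s=0$ and $\delta_x=-2a\,v_x(t-s)\,p_x$. If $|a|\leqslant\sqrt N$, then $\delta_x$ is bounded on the unit sphere, and \eqref{R} gives $R_s\leqslant Ca^2N^2\|v(t-s)\|_\infty^2$. By \eqref{mean},
\[
\E_\xi\big[e^{a\langle m_0,\xi_t\rangle}\big]\leqslant e^{C(1+a^2)}\ .
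\]
If $|a|>\sqrt N$, the same bound holds because $|\langle m_0,\xi_t\rangle|\leqslant C\sqrt N\leqslant C|a|$.

In view of \eqref{laplace}, each coordinate $X$ of $\omega_t$ satisfies $\E[e^{aX}]\leqslant e^{C(1+a^2)}$ for all real $a$, with $C$ independent of $N$ and $t$. The inequality $X^{2k}\leqslant(2k/a)^{2k}e^{a|X|}$ with $a=\sqrt k$ gives $\E[X^{2k}]\leqslant(C'k)^k$, and the theorem follows. \qed

\appendix

\section{Proof of the Taylor Expansion}\label{app}

We prove Lemma \ref{lem:taylor}. Put $w_x=p_x^2+r_xr_{x-1}$, and let $\Delta$ be the discrete Laplacian. From the definition of $\L$,
\[
\L r_x=p_{x+1}-p_x\ ,\qquad\L p_x=r_x-r_{x-1}-\gamma p_x\ ,
\]
\[
\L e_x=p_{x+1}r_x-p_xr_{x-1}\ ,\qquad\L h_x=w_{x+1}-w_x-2\gamma\,p_{x+1}r_x\ .
\]
These identities combine into the fluctuation-dissipation equations
\begin{equation}\label{fd}
\L\Big(r_x+\frac{p_{x+1}-p_x}\gamma\Big)=\frac1\gamma\,\Delta r_x\ ,\qquad\L\Big(e_x+\frac{h_x-h_{x-1}}{2\gamma}\Big)=\frac1{2\gamma}\,\Delta w_x\ .
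\end{equation}
Below, $\rho_x$ and $\vartheta_x$ are the values of $\br$ and $\theta$ at $(t-s,x/N)$, and the derivatives of the profiles are evaluated at the same point. On the ball $\{|\xi|\leqslant K\}$ we have $\sum_x(|r_x|+|p_x|)\leqslant C\sqrt N$ and $\sum_x(e_x+|h_x|+|w_x|)\leqslant C$. A summation by parts in \eqref{Phi} gives
\begin{equation}\label{parts}
\Phi_s=\sum_x(i\rho_xr_x-\vartheta_xe_x)-\frac i\gamma\sum_x(\rho_x-\rho_{x-1})\,p_x+\frac1{2\gamma}\sum_x(\vartheta_{x+1}-\vartheta_x)\,h_x\ .
\end{equation}
The last two sums are $O(N^{-1/2})$, and so are their derivatives in $s$. This proves the first assertion of the lemma. Using \eqref{fd} and then \eqref{temp}, we also get
\begin{align}
(\d_s+N^2\L)\Phi_s&=\sum_x\Big[i\Big(\frac1\gamma\,\d_q^2\br-\d_t\br\Big)r_x+\d_t\theta\;e_x-\frac1{2\gamma}\,\d_q^2\theta\;w_x\Big]+O(N^{-1/2})\notag\\
&=\sum_x\Big[\d_t\theta\;e_x-\frac1{2\gamma}\,\d_q^2\theta\;w_x\Big]+O(N^{-1/2})\ .\label{first}
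\end{align}

We turn to the last term of \eqref{R}. By \eqref{parts},
\[
\delta_x=\frac{2i}\gamma(\rho_x-\rho_{x-1})\,p_x-\frac{p_x}\gamma\big[(\vartheta_{x+1}-\vartheta_x)\,r_x+(\vartheta_x-\vartheta_{x-1})\,r_{x-1}\big]\ .
\]
Hence $|\delta_x|\leqslant C|p_x|/N$, and
\[
(N\delta_x)^2=-\frac4{\gamma^2}\,(\d_q\br)^2\,p_x^2+O\Big(p_x^2\big(|r_x|+|r_{x-1}|+N^{-1}\big)\Big)\ .
\]
Now $e^{\delta_x}-1-\delta_x=\delta_x^2/2+O(|\delta_x|^3)$, and $\sum_xp_x^2(|r_x|+|r_{x-1}|)\leqslant C\sqrt D$ by the Cauchy-Schwarz inequality. Therefore
\begin{equation}\label{second}
\frac{\gamma N^2}2\sum_x\big(e^{\delta_x}-1-\delta_x\big)=-\frac1\gamma\sum_x(\d_q\br)^2\,p_x^2+O\big(\sqrt D+N^{-1}\big)\ .
\end{equation}
Add \eqref{first} and \eqref{second}. By \eqref{temp}, the terms in $p_x^2$ coming from $w_x$ and from \eqref{second} have total coefficient $-\d_t\theta$. Since $e_x-p_x^2=(r_x^2-p_x^2)/2$, this is the announced formula for $R_s$. \qed

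\begin{thebibliography}{99}

\bibitem{Ber}
C.~Bernardin, \emph{Hydrodynamics for a system of harmonic oscillators perturbed by a conservative noise}, Stochastic Process. Appl. \textbf{117} (2007), 487--513.

\bibitem{BKLL}
C.~Bernardin, V.~Kannan, J.~L. Lebowitz, and J.~Lukkarinen, \emph{Harmonic systems with bulk noises}, J. Stat. Phys. \textbf{146} (2012), 800--831.

\bibitem{Bob}
A.~V. Bobylev, \emph{The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules}, Soviet Sci. Rev. Sect. C Math. Phys. Rev. \textbf{7} (1988), 111--233.

\bibitem{FFL}
J.~Fritz, T.~Funaki, and J.~L. Lebowitz, \emph{Stationary states of random Hamiltonian systems}, Probab. Theory Related Fields \textbf{99} (1994), 211--236.

\bibitem{FUY}
T.~Funaki, K.~Uchiyama, and H.~T. Yau, \emph{Hydrodynamic limit for lattice gas reversible under Bernoulli measures}, Nonlinear stochastic PDEs, IMA Vol. Math. Appl. \textbf{77} (1996), 1--40.

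\bibitem{GKRV}
C.~Giardin\`a, J.~Kurchan, F.~Redig, and K.~Vafayi, \emph{Duality and hidden symmetries in interacting particle systems}, J. Stat. Phys. \textbf{135} (2009), 25--55.

\bibitem{KMP}
C.~Kipnis, C.~Marchioro, and E.~Presutti, \emph{Heat flow in an exactly solvable model}, J. Stat. Phys. \textbf{27} (1982), 65--74.

\bibitem{KOS18}
T.~Komorowski, S.~Olla, and M.~Simon, \emph{Macroscopic evolution of mechanical and thermal energy in a harmonic chain with random flip of velocities}, Kinet. Relat. Models \textbf{11} (2018), 615--645, arXiv:1609.02413.

\bibitem{KOS26}
T.~Komorowski, S.~Olla, and M.~Simon, \emph{The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229 (2026).

\bibitem{Si}
M.~Simon, \emph{Hydrodynamic limit for the velocity-flip model}, Stochastic Process. Appl. \textbf{123} (2013), 3623--3662, arXiv:1206.2227.

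\bibitem{Tal}
M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{Yau}
H.~T. Yau, \emph{Relative entropy and hydrodynamics of Ginzburg-Landau models}, Lett. Math. Phys. \textbf{22} (1991), 63--80.

\end{thebibliography}

\end{document}
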